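\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}[lemma]{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\textbf{Finite permutation groups that act with bounded fixity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

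\noindent Abstract:

We extend the structure theory of finite transitive groups of fixity $4$ to every fixity $k$. Modulo a semi-regular normal subgroup, such a group has degree bounded in terms of $k$, or it is almost simple and its socle acts in one of a list of explicit ways. The degree bound is $k(2k-1)$ for soluble groups and $k^{ck^2}$ in general. The first bound is attained, and the second is optimal up to the constant $c$.

\medskip
\noindent Keywords:

Permutation groups, fixity, Frobenius groups, groups of Lie type

\section{Introduction}

This article is about finite transitive permutation groups whose non-trivial elements have few fixed points. Following Ronse \cite{Ronse}, a group \textbf{$G$ acts with fixity $k$} on a set $\Omega$ if $k$ is the largest number of points fixed by an element of $G^\#$. For $k=1$ we obtain the Frobenius groups. They have a regular normal subgroup, this subgroup is nilpotent, and the abelian subgroups of a point stabiliser are cyclic. We prove versions of these three facts for all $k$.

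Groups of fixity $2$ and $3$ were studied in \cite{MW2,HW,MW3,MW3corr}, the soluble ones in \cite{HMW}, and the simple groups of fixity $4$ were classified in \cite{BHMSW}. Our starting point is the main theorem of Baumeister, H\"ahndel, Magaard, M\"oller and Waldecker \cite{BHMMW}, which describes the Fitting subgroup $F(G)$ and the layer $E(G)$ when $k=4$. For arbitrary $k$, the closest work is by Saxl and Shalev \cite{SS}, on nilpotent groups and on primitive groups. They show that a primitive group of fixity $k$ has a soluble subgroup of $k$-bounded index and derived length at most $4$, or else its socle is $\PSL_2(q)$ or $\Sz(q)$ in the natural action. Here and below, \textbf{$k$-bounded} means bounded above by a function of $k$ alone.

Without primitivity, more groups appear. Let $T$ be a simple group of Lie type in characteristic $p$, acting transitively with point stabiliser $H\neq1$.
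\begin{itemize}
\item The action has \textbf{Borel type} if $T$ is $\PSL_2(q)$, $\Sz(q)$ or ${}^2G_2(q)$, if $U<H\le N_T(U)$ for a Sylow $p$-subgroup $U$ of $T$, and if $|H|$ is odd when $T={}^2G_2(q)$.
\item The action has \textbf{torus type} if $H$ lies in a maximal torus $S$ from Table~\ref{tori} and all elements of $H^\#$ are regular semisimple.
\end{itemize}
The fixity is then $2\,|N_T(U):H|$ or $w\,|S:H|$, respectively (Example~\ref{extypes}).

\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group acting faithfully and transitively, with fixity $k\geq2$, on a set $\Omega$. Let $N$ be maximal among the semi-regular normal subgroups of $G$, let $\bar\Omega$ be the set of $N$-orbits and let $\bar G:=G/N$. Then one of the following is true, and all cases occur:
\begin{enumerate}[\quad (1)]
\item $|\bar\Omega|\le k(2k-1)$.
\item $|\bar\Omega|\le k^{ck^2}$, and $\bar G$ has a unique minimal normal subgroup, which is non-abelian.
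\item $\bar G$ is almost simple. Its socle has at most $k$ orbits on $\bar\Omega$, and its action on each of them has Borel type or torus type.
\end{enumerate}
If $|\bar\Omega|>k$, then $\bar G$ acts faithfully and with fixity at most $k$ on $\bar\Omega$, with point stabilisers isomorphic to those of $G$.
\end{thm}

In particular, a soluble group of fixity $k$ has a semi-regular normal subgroup with at most $k(2k-1)$ orbits. This bound is attained whenever $k$ is a power of $2$ (Example~\ref{expairs}). The bound in (2) is best possible apart from the value of $c$ (Example~\ref{exlower}). Our proof gives $c=10^7$, and we do not know the optimal value.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
$T$ & $|S|$ & $w$\\ \hline\hline
$\PSL_2(q)$ & $(q\pm1)/(2,q-1)$ & $2$\\
$\PSL_d(q)$, $d$ an odd prime & $\Phi_d/(d,q-1)$ & $d$\\
$\PSU_d(q)$, $d$ an odd prime & $\Phi_{2d}/(d,q+1)$ & $d$\\
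$\PSp_{2\ell}(q)$, $\Omega_{2\ell+1}(q)$, $\ell=2^a\geq2$ & $(q^\ell+1)/(2,q-1)$ & $2\ell$\\
$\mathrm{P}\Omega^-_{2\ell}(q)$, $\ell=2^a\geq4$ & $(q^\ell+1)/(2,q-1)$ & $\ell$\\ \hline
$G_2(q)$ & $\Phi_3$; \ $\Phi_6$ & $6$; $6$\\
${}^3D_4(q)$ & $\Phi_{12}$ & $4$\\
$F_4(q)$ & $\Phi_8$; \ $\Phi_{12}$ & $8$; $12$\\
$E_6(q)$ & $\Phi_9/(3,q-1)$ & $9$\\
${}^2E_6(q)$ & $\Phi_{18}/(3,q+1)$ & $9$\\
$E_8(q)$ & $\Phi_{15}$; \ $\Phi_{20}$; \ $\Phi_{24}$; \ $\Phi_{30}$ & $30$; $20$; $24$; $30$\\ \hline
$\Sz(q)$ & $q-1$; \ $q\pm\sqrt{2q}+1$ & $2$; $4$\\
${}^2G_2(q)$ & $q-1$; \ $q+1$; \ $q\pm\sqrt{3q}+1$ & $2$; $6$; $6$\\
${}^2F_4(q)$ & $\Phi_6$; \ $q^2+q+1\pm(q+1)\sqrt{2q}$ & $6$; $12$
\end{tabular}
\vspace{0.2cm}
\caption{The tori for actions of torus type. Here $\Phi_e$ is the $e$-th cyclotomic polynomial, evaluated at $q$, and $w$ is the order of the relative Weyl group of $S$.}\label{tori}
\end{table}

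The second theorem describes $F(G)$, $E(G)$ and the subgroup $N$.

\begin{thm}\label{second}
Keep the hypotheses and notation of Theorem~\ref{main}, and let $\alpha\in\Omega$.
\begin{enumerate}[\quad (1)]
\item If $F(G)$ is not semi-regular, then for some prime $p\le k$ there is a semi-regular normal $p$-subgroup $P$ of $G$ such that $G/P$ acts faithfully on the $P$-orbits and there are at most $k(2k-1)$ of them. In particular, $|G:O_p(G)|$ and $|G_\alpha|$ are $k$-bounded.
\item If $E(G)$ is not semi-regular and $|\Omega|>k^{ck^2}$, then Case (3) of Theorem~\ref{main} holds, $N=C_G(L)$ for a normal component $L$ of $G$, and $|F(G)|\le|N|\le k$.
\item If $G_\alpha$ has a non-cyclic abelian subgroup, then $|N|$ is $k$-bounded.
\item $|N:F(N)|$ is $k$-bounded, unless $G_\alpha$ has prime order or is a non-abelian group whose order is a product of two primes.
\end{enumerate}
\end{thm}

The first exception in (4) is necessary, and so is the second if there are infinitely many Sophie Germain primes (Example~\ref{exkernel}). For fixity $4$ we can dispense with the constant $c$.

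\begin{thm}\label{four}
Keep the hypotheses and notation of Theorem~\ref{main}, and let $k=4$. Then one of the following is true:
\begin{enumerate}[\quad (1)]
\item $N$ has at most four orbits.
\item $5\le|\bar\Omega|\le28$, and $\bar G$ has an abelian normal subgroup that is not semi-regular.
\item $\bar G$ is almost simple, and its socle acts with fixity $2$, $3$ or $4$ on its orbits.
\end{enumerate}
\end{thm}

The simple groups in (3) are known from the papers cited above. We do not reproduce the exact lists and bounds of \cite[Theorem~1.1]{BHMMW}. On the other hand, Case (2)(a) of that theorem, where $E(G)=1$ and $F(G)$ is semi-regular, gives no description of $G/F(G)$. Theorems~\ref{second} and \ref{four} apply to this case, and Example~\ref{exkernel} shows that it contains groups with arbitrarily large simple quotients.

Section 2 contains two counting lemmas on which everything else rests, and Section 3 gives examples. Section 4 deals with the Fitting subgroup and with $N$, Section 5 with components, and Section 6 completes the proofs. We use the classification of finite simple groups, but no computer calculations.

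\section{Preliminaries}

All groups, other than algebraic groups, are finite. We mostly work in the following setting.

\begin{hyp}\label{hyp}
Let $k\geq2$. The group $G$ acts faithfully, transitively, non-regularly and with fixity at most $k$ on $\Omega$. Moreover $\alpha\in\Omega$ and $H:=G_\alpha$.
\end{hyp}

\subsection{Counting fixed points.}

The first lemma is standard; compare \cite[Lemmas~2.1 and 2.2]{BHMMW}.

\begin{lemma}\label{basic}
Suppose that Hypothesis~\ref{hyp} holds.
\begin{enumerate}[\quad (i)]
\item If $1\neq X\le H$ and $Y\le N_G(X)$, then $|Y:Y\cap H|\le k$. In particular $Y\cap H\neq1$ if $|Y|>k$, and $Y\le H$ if $Y$ has no proper subgroup of index at most $k$.
\item If a prime $p>k$ divides $|H|$, then $H$ contains a Sylow $p$-subgroup of $G$.
\item If the order of $x\in H$ is the smallest prime divisor of $|H|$, then $|N_G(\gen x):C_G(x)|\le k$.
\item Each $x\in G$ has exactly $|x^G\cap H|\cdot|C_G(x)|/|H|$ fixed points.
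\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because $X$ fixes $\alpha^Y$ point-wise. Applying it to a Sylow $p$-subgroup $X$ of $H$ gives (ii). In (iii) the order of $N_H(\gen x)/C_H(x)$ divides both $o(x)-1$ and $|H|$. Hence $N_H(\gen x)\le C_G(x)$, and (i) applies. Finally, (iv) is the formula for the permutation character.
\end{proof}

The next lemma is known for central subgroups \cite[Lemma~3.7]{HW}, and for semi-regular abelian minimal normal subgroups when $k\le3$ \cite{HMW}.

\begin{lemma}\label{quotient}
Suppose that Hypothesis~\ref{hyp} holds and that $K\unlhd G$ has more than $k$ orbits. Then $G/K$ acts faithfully and with fixity at most $k$ on the set of $K$-orbits. If $K$ is semi-regular, then for $K\le M\le G$ the stabiliser of $\alpha^K$ in $M/K$ is isomorphic to $M_\alpha$.
\end{lemma}

\begin{proof}
Let $x\in G\setminus K$. We count the pairs $(\omega,y)\in\Omega\times Kx$ such that $y$ fixes $\omega$. There are at most $k|K|$ of them, because $1\notin Kx$. If $x$ stabilises the orbit $\omega^K$, then exactly $|K_\omega|$ elements of $Kx$ fix $\omega$, so this orbit contributes $|K|$ pairs. Hence $x$ stabilises at most $k$ orbits. For the last statement, note that the stabiliser is $M_\alpha K/K$.
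\end{proof}

The following double count comes from \cite[Lemma~4.8]{BHMMW}, where $k=4$, $Y=G$ and $K=Z(F(G))$. We will also apply it to parabolic subgroups $Y$.

\begin{lemma}\label{count}
Suppose that Hypothesis~\ref{hyp} holds, that $K\unlhd Y\le G$ and that $K_\alpha\neq1$. Then $K$ has at most $2k-1$ orbits on $\alpha^Y$, and at most $k$ if $|K_\alpha|>k$. If $K$ is abelian, then $|Y:Y\cap H|\le k(2k-1)$.
\end{lemma}

\begin{proof}
Let $t$ be the number of orbits, so that $|\alpha^Y|=t|K|/|K_\alpha|$. Counting the pairs $(\omega,y)\in\alpha^Y\times K^\#$ where $y$ fixes $\omega$ gives $|\alpha^Y|(|K_\alpha|-1)<k|K|$. Thus $t<k+k/(|K_\alpha|-1)$. If $K$ is abelian, then $|\alpha^K|\le k$ by Lemma~\ref{basic}(i).
\end{proof}

\subsection{Groups of Lie type.}\label{lie}

Let $T=\bG^F/Z$ be simple, where $\bG$ is a simple, simply connected algebraic group of rank $\ell$ in characteristic $p$, with Weyl group $W$, where $F$ is a Steinberg endomorphism and $Z=Z(\bG^F)$. For $x\in T$ let $\hat x$ be a pre-image in $\bG^F$. Let $q$ be the usual field parameter, as in Table~\ref{tori}. We put $Q:=\sqrt q$ for Suzuki and Ree groups and $Q:=q$ otherwise. Then $|T|\le Q^{4\ell^2}$ and $|Z|\le\ell+1$. We use the following facts, with \cite{Carter} and \cite{GLS3} as general references.

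\begin{enumerate}[\quad (L1)]
\item If $x\in T$ is semisimple, then $C_\bG(\hat x)$ is connected and reductive. If it has $\nu(x)$ positive roots, then $Q^{\nu(x)}$ divides $|C_T(x)|$. We call $x$ regular if $\nu(x)=0$. Then $C_\bG(\hat x)$ is the only maximal torus that contains $\hat x$.
\item Let $\bS$ be an $F$-stable maximal torus and let $V$ be the real span of its character group. Then $F$ acts on $V$ as $Q\sigma$, where $\sigma$ is an isometry of finite order that normalises $W$. We have $|\bS^F|=\chi(Q)$, where $\chi$ is the characteristic polynomial of $\sigma$. Every $F$-stable subtorus $\mathbf R$ satisfies $|\mathbf R^F|\geq(Q-1)^{\dim\mathbf R}$.
\item If $\sigma$ has a complex eigenvector for $\zeta$ that is orthogonal to no root, then $\zeta$ has the same multiplicity in $\chi$ as in the order polynomial of $\bG^F$, that is, $|\bG^F|$ as a polynomial in $Q$ \cite[Theorems~4.2 and 6.4]{Springer}.
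\item The order $s$ of a regular semisimple element of $T$ is at least the Coxeter number $h$. Indeed, it is represented by an interior point of the fundamental alcove at which all roots take values in $\frac1s\mathbb Z$. The highest root takes a value there that is at least $(h-1)/s$ and less than $1$.
\item If $P<T$ is a parabolic subgroup, then $C_P(O_p(P))\le O_p(P)$.
\item A quasi-simple classical group of untwisted rank $r\geq8$ has no proper subgroup of index less than $2^r$. If $q>11$, then $\SL_2(q)$, $\SU_3(q)$ and $\Sz(q)$ have no proper subgroup of index at most $q$ (\cite[Table~5.2.A]{KL}, \cite{Suzuki}).
\end{enumerate}

\section{Examples}

\begin{ex}\label{expairs}
Let $k\geq2$ be a power of $2$, and let $G:=\mathrm{AGL}_1(2k)$ act on the $k(2k-1)$ two-element subsets of $\GF(2k)$. The action is transitive. The point stabilisers are generated by translations, and each non-trivial translation fixes $k$ subsets. The translation group is the only minimal normal subgroup, so $N=1$. Hence the bound in Theorem~\ref{main}(1) is attained. For $k=4$ this is \cite[Example~3.4]{BHMMW}.
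\end{ex}

\begin{ex}\label{extypes}
Consider an action of Borel type and let $B:=N_T(U)$. A non-trivial element of $H$ fixes at most two cosets of $B$ (see \cite{Suzuki,Ward}), so it fixes at most $2|B:H|$ cosets of $H$. Equality holds for the non-trivial $p'$-elements of $H$, because $H\unlhd B$ and these elements are inverted in $T$.

Next let $S=\bS^F/Z$ be a torus from Table~\ref{tori}, and consider an action of torus type. The group $S$ is cyclic, except when $T={}^2G_2(q)$ and $|S|=q+1$. In that case $|H|$ is odd, because involutions are not regular, and the odd part of $S$ is cyclic. So $H$ is always characteristic in $S$. For $x\in H^\#$, it follows from (L1) that $x^g\in H$ if and only if $g$ normalises $\bS$. Therefore $x$ has exactly $w|S:H|$ fixed points.

Every entry of the table occurs with fixity at most $5w$ for all large $q$. To see this, note that the characteristic polynomial of $F$ on $V$ is irreducible over $\mathbb Q$ in each case, so $\bS$ has no proper non-trivial $F$-stable subtorus. If $x\in S$ is not regular, then $C_\bG(\hat x)$ is therefore semisimple, and only bad primes for $\bG$ divide $o(x)$ \cite[I.4]{SpSt}. So we may take for $H$ the Hall subgroup of $S$ for the good primes, and the orders in the table show that $|S:H|\le5$.
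\end{ex}

\begin{ex}\label{exlower}
Let $q\geq5$ be a prime. By Linnik's theorem \cite{Linnik} there is a prime $d\equiv-1$ modulo $q-1$ with $d\le q^\lambda$, where $\lambda$ is an absolute constant. View $\GF(q^d)^\times$ as a subgroup of $\mathrm{GL}_d(q)$ and let
\[\hat H:=\{\mathrm{diag}(s,\det(s)^{-1})\mid s\in\GF(q^d)^\times\}\le\SL_{d+1}(q).\]
Since $q-1$ divides $d+1$, the elements with $s\in\GF(q)$ form the centre of $\SL_{d+1}(q)$. Every other $s$ generates $\GF(q^d)$, because $d$ is prime, and then the corresponding element has centraliser $\hat H$. Moreover $\hat H$ has index $d$ in its normaliser. Thus $\PSL_{d+1}(q)$ acts with fixity $k=d$ on the cosets of $\hat H$. The degree is at least $q^{d^2}\geq k^{k^2/\lambda}$, and the group is not in Table~\ref{tori}, because $d+1$ is even and greater than $2$. As $d\geq q-2$, this shows that the bound in Theorem~\ref{main}(2) is optimal up to the value of $c$. The construction generalises the fixity $3$ actions of $\PSL_4(3)$ and $\PSL_4(5)$ in \cite{MW3}.
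\end{ex}

\begin{ex}\label{exkernel}
Let $q\equiv1$ modulo $4$, let $G:=\GF(q)^2:\SL_2(q)$ and let $H\le\SL_2(q)$ be cyclic of order $(q+1)/2$. Every non-trivial subgroup of $H$ has a normaliser of order $2(q+1)$ in $G$, so $G$ acts with fixity $4$ on $G/H$. Here $E(G)=1$, $F(G)$ is semi-regular, $|N|=2q^2$ and $\bar G\cong\PSL_2(q)$.

If $p$ is a prime, then $\Alt_5\wr C_p$ acts with fixity $60$ on the cosets of $C_p$, and $N=\Alt_5^p$ is regular. If $r=(p-1)/2$ is also prime, then $\Alt_5\wr(C_p:C_r)$ acts with fixity $60^3$ on the cosets of $C_p:C_r$, with the same $N$. These are the exceptions in Theorem~\ref{second}(4).
\end{ex}

\section{The Fitting subgroup and semi-regular normal subgroups}

\subsection{$F(G)$ is not semi-regular.}

\begin{lemma}\label{fitting}
Suppose that Hypothesis~\ref{hyp} holds, that $|\Omega|>k$ and that $O_p(G)\cap H\neq1$ for a prime $p$. Then $p\le k$, and $G$ has a semi-regular normal $p$-subgroup $P$ with more than $k$ and at most $k(2k-1)$ orbits.
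\end{lemma}

\begin{proof}
If $p>k$, then $O_p(G)\le H$ by Lemma~\ref{basic}(ii), contrary to faithfulness. Let $P$ be maximal among the semi-regular normal $p$-subgroups with more than $k$ orbits. By Lemma~\ref{quotient}, the group $G/P$ satisfies Hypothesis~\ref{hyp} on the $P$-orbits, and $O_p(G)/P$ is not semi-regular. Let $A\neq1$ be the centre of $O_p(G)/P$. If $A$ is not semi-regular, then Lemma~\ref{count} gives the result. Otherwise $|A|\le k$ by Lemma~\ref{basic}(i), and $A$ has at most $k$ orbits by the choice of $P$. Then $P$ has at most $k^2$ orbits.
\end{proof}

\subsection{Semi-regular normal subgroups.}

If $N\unlhd G$ is semi-regular, then Lemma~\ref{basic}(i) gives $|C_N(x)|\le k$ for all $x\in H^\#$. We need the following theorem of Fong \cite{Fong}, Hartley and Meixner \cite{HM} and Pettet \cite{Pettet}.

\begin{thm}\label{FHMP}
If a finite group $N$ has an automorphism of prime order $p$ with at most $k$ fixed points, then $|N:F(N)|$ is bounded in terms of $p$ and $k$.
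\end{thm}

The bound does depend on $p$ (Example~\ref{exkernel}). For large primes we use a standard argument of Hall--Higman type instead.

\begin{lemma}\label{primeaction}
Let $A$ be cyclic of order $p_1p_2$, where $p_1,p_2$ are odd primes, possibly equal. Suppose that $A$ acts coprimely on $N$ and that $C_N(a)=C_N(A)$ for all $a\in A^\#$. Then $[N,A]$ is nilpotent.
\end{lemma}

\begin{proof}
By coprime action, the hypothesis passes to $A$-invariant sections, and we may suppose that $N=[N,A]$. It suffices to show that $N$ centralises every chief factor $V$ of $NA$ below $N$.

Assume that $V$ is non-abelian and let $L$ be a simple factor of $V$. If $N_A(L)\neq A$, then choose $a$ of prime order in $A$, and in $N_A(L)$ if this group is non-trivial. Then $a$ centralises a non-trivial element of $\gen{L^{\gen a}}$. This is a diagonal element if $a$ moves $L$, and otherwise it exists by Thompson's theorem on fixed-point-free automorphisms. This element is not fixed by $A$, because $A$ moves $\gen{L^{\gen a}}$. Hence $A$ normalises $L$. A coprime group of automorphisms of $L$ is conjugate to a group of field automorphisms \cite[Theorem~7.1.2]{GLS3}, so distinct subgroups of it have distinct centralisers. Therefore some $a\in A^\#$, and then all of $A$, centralises $L$. Now $N=[N,A]$ centralises $V$, which is absurd. Thus $N$ is soluble.

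Assume that $V$ is a $v$-group, $v$ prime, and that $\bar N:=N/C_N(V)\neq1$. Then $F(\bar N)$ is a $v'$-group. If $A$ centralised it, then so would $\bar N=[\bar N,A]$, and then $\bar N=F(\bar N)$ and $[\bar N,A]=1$. So there is a minimal $A$-invariant subgroup $R\le F(\bar N)$ on which $A$ acts non-trivially. By \cite[Theorem~5.3.8]{Gor}, $R$ is elementary abelian or special, $A$ centralises $\Phi(R)$, and $A$ is irreducible and non-trivial on $R/\Phi(R)$. By hypothesis, every $a\in A^\#$ is fixed-point-free on $R/\Phi(R)$.

Extend the scalars of $V$ to an algebraically closed field, and choose an irreducible $RA$-summand $M$ on which $R$ acts non-trivially. If $\Phi(R)$ acts trivially, then $M$ is a module for a Frobenius group with complement $A$, and it affords the regular character $\rho$ of $A$. Otherwise $\Phi(R)$ acts by scalars and $R/C_R(M)$ is extraspecial. Then \cite[V.17.13]{Huppert} states that $M$ affords $\mu\rho\pm\theta$ for some $\mu\geq1$ and some linear character $\theta$ of $A$. In both cases an element $a$ of order $p_1$ satisfies $\dim C_M(a)-\dim C_M(A)\geq p_2-2>0$. This is a contradiction.
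\end{proof}

\begin{prop}\label{kernel}
Suppose that Hypothesis~\ref{hyp} holds and that $N\unlhd G$ is semi-regular. Then statements (3) and (4) of Theorem~\ref{second} are true.
\end{prop}

\begin{proof}
First let $A\le H$ be abelian, with all prime divisors of $|A|$ greater than $k$. Then $A$ acts coprimely on $N$, by Lemma~\ref{basic}(ii). For $a\in A^\#$ it acts trivially on the set $C_N(a)$ of size at most $k$, so $C_N(a)=C_N(A)$.

For (3), let $A\le H$ be elementary abelian of order $p^2$. If $p>k$, then $N=\gen{C_N(a)\mid a\in A^\#}=C_N(A)$ has order at most $k$. Let $p\le k$. By Theorem~\ref{FHMP} it suffices to bound $|F(N)|$. Let $A_0,\dots,A_p$ be the subgroups of order $p$ in $A$. Coprime action gives $|O_{p'}(F(N))|\le\prod_i|C_N(A_i)|\le k^{p+1}$. Let $V$ be maximal among the abelian normal subgroups of $O_p(N)A$ that lie in $O_p(N)$. It contains its centraliser in $O_p(N)$, so it suffices to bound $|V|$. We write $V$ additively. The identity
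\[\sum_{i=0}^p\sum_{a\in A_i}a=p+\sum_{a\in A}a\]
in $\mathbb Z[A]$ shows that $pV\le\sum_iC_V(A_i)$, so $|pV|\le k^{p+1}$. An element of order $p$ has Jordan blocks of size at most $p$ on $\Omega_1(V)$, so $|V:pV|=|\Omega_1(V)|\le k^p$. This proves (3).

For (4), Theorem~\ref{FHMP} allows us to suppose that all prime divisors of $|H|$ exceed $k$. By (3) we may suppose that all abelian subgroups of $H$ are cyclic. If one of them has composite order, then we find $A\le H$ to which Lemma~\ref{primeaction} applies, and $|N:F(N)|\le|N:[N,A]|\le|C_N(A)|\le k$. Otherwise $|H|$ is square-free. Then $H$ is a semi-direct product of two cyclic groups, each of which is trivial or of prime order, and $H$ is one of the exceptions.
\end{proof}

\section{The structure and action of the components}

We put $c_0:=4\cdot10^6$. Most of the work concerns simple groups.

\subsection{Simple groups.}

\begin{hyp}\label{hypsimple}
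Hypothesis~\ref{hyp} holds, $G=T$ is non-abelian simple, and $|T|>k^{c_0k^2}$.
\end{hyp}

\begin{lemma}\label{alt}
If Hypothesis~\ref{hypsimple} holds, then $T$ is of Lie type.
\end{lemma}

\begin{proof}
The sporadic groups and the Tits group are too small. Assume that $T=\Alt_m$. Then $m>30k^2$. Let $r$ be the smallest prime divisor of $|H|$ and let $x\in H$ have order $r$. Since $|N_T(\gen x):C_T(x)|\geq(r-1)/2$, Lemma~\ref{basic}(iii) gives $r\le2k+1$. Counting fixed points as cycles, $x$ has $j\geq m/(2r)>6k$ cycles of the same length. So $C_T(x)$ contains a subgroup $\Alt_j$ that permutes these cycles, and this subgroup lies in $H$ by Lemma~\ref{basic}(i). Hence some $y\in H^\#$ moves at most $3r\le6k+3$ points. By the same lemma, $H$ contains the alternating group on the fixed points of $y$. In particular it contains a $3$-cycle disjoint from $y$, and then also the alternating group on the fixed points of this $3$-cycle. These two groups generate $T$, which is a contradiction.
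\end{proof}

From now on we use the notation of Section~\ref{lie}. If $p$ divides $|H|$, then $U$ denotes a Sylow $p$-subgroup of $T$ that contains a Sylow $p$-subgroup of $H$, and $B:=N_T(U)$. If $p$ does not divide $|H|$, then Lemma~\ref{basic}(i) and (L1) give
\begin{equation}\label{ppart}
Q^{\nu(x)}\le|C_T(x)|_p\le k\qquad\text{for all }x\in H^\#.
\end{equation}

\begin{lemma}\label{rank}
If Hypothesis~\ref{hypsimple} holds, then $\ell\le100k$ and $Q>k^{100}$.
\end{lemma}

\begin{proof}
The second inequality follows from the first, because $|T|\le Q^{4\ell^2}$. Assume that $\ell>100k$. Then $T$ is classical.

\emph{(1) $p$ does not divide $|H|$.}
Assume otherwise and let $u\in U\cap H$ have order $p$. Let $j:=\lfloor\ell/4\rfloor\geq25k$. For $i\in\{j,j+1\}$ let $P_i\geq B$ be the stabiliser of a totally singular $i$-space (of an $i$-space, in the linear case), and let $A_i:=\Omega_1(Z(O_p(P_i)))$. Then $|A_i|\geq q^{i(i-1)/2}$. If $p>k$, then $A_i\le U\le H$. If $p\le k$, then $|C_{A_i}(u)|\geq|A_i|^{1/p}\geq2^{12k}>k$. In both cases $A_i\cap H\neq1$, so $|P_i:P_i\cap H|<2k^2$ by Lemma~\ref{count}.

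The standard Levi subgroup of $P_i$ has two quasi-simple factors, each of untwisted rank at least $24k$. By (L6) they lie in $H$. Together, these four factors contain the root subgroups for all simple roots and their negatives. Hence $H=T$, which is false.

\medskip
Now let $r$ be the smallest prime divisor of $|H|$ and let $x\in H$ have order $r$.

\emph{(2) $r>k$.}
In standard coordinates, $\bG$ has the roots $e_i-e_j$ for distinct $i,j\le\ell$. Their values at $\hat x$ are $r$-th roots of unity. So there is a set of $b\geq\ell/r$ indices such that all roots $e_i-e_j$ with indices in this set are trivial on $\hat x$. If $r\le k$, then $\nu(x)\geq b(b-1)/2\geq\ell^2/(4k^2)$. Now \eqref{ppart} gives $|T|\le q^{4\ell^2}\le k^{16k^2}$, contrary to our hypothesis.

\medskip
The map $F^2$ acts on some maximal torus as $t\mapsto t^{q^2}$. So $\hat x=F^2(\hat x)$ is conjugate to $\hat x^{q^2}$ in $\bG$, and also in $\bG^F$, because its centraliser is connected. By Lemma~\ref{basic}(iii), the order of $q^2$ modulo $r$ is at most $k$. The group $\bG^F$ has a subgroup $\SL_b(q')$ with $q'\in\{q,q^2\}$ and $b\geq\ell/2>50k$. This contains $\SL_{2k+1}(q')\times\SL_{b-2k-1}(q')$, and the first factor has an element of order $r$. Its image $y\in T$ is non-trivial and satisfies $|C_T(y)|_p>k$. But by (2) and Lemma~\ref{basic}(ii), a conjugate of $y$ lies in $H$. This contradicts \eqref{ppart}.
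\end{proof}

\begin{lemma}\label{borel}
Suppose that Hypothesis~\ref{hypsimple} holds and that $p$ divides $|H|$. Then the action has Borel type and $|H|>k$.
\end{lemma}

\begin{proof}
As $|Z(U)|\geq q>k$ and $U\cap H\neq1$, Lemma~\ref{basic}(i) gives $Z(U)\cap H\neq1$. If $B\le P<T$, then $Z(U)\le Z(O_p(P))$ by (L5), and therefore $|P:P\cap H|<2k^2$ by Lemma~\ref{count}.

Assume that $T$ has twisted rank at least $2$. For each simple root, the root subgroup and its opposite generate a subgroup of such a parabolic $P$. It is a central quotient of $\SL_2(q^i)$, $\SU_3(q)$ or $\Sz(q)$, and it lies in $H$ by (L6). These subgroups generate $T$, which is a contradiction.

So $T$ is $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ or ${}^2G_2(q)$. Here $B=U:K$, where $K$ is cyclic of order at least $(q-1)/2$ and semi-regular on the non-trivial elements of $U/\Phi(U)$. A Hall $p'$-subgroup $K_0$ of $B\cap H$ has order greater than $|K|/(2k^2)>2k^2$. By coprime action, $K_0$ is semi-regular on the non-trivial elements of $U/(U\cap H)\Phi(U)$. This group has order less than $2k^2$, so it is trivial and $U\le H$. Since $\gen{U,U^g}=T$ for all $g\notin B$, we obtain $H\le B$. Moreover $|B:H|\le k$ by Lemma~\ref{basic}(i), so $U<H$.

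As $H$ is soluble, Lemma~\ref{basic}(i) and (L6) show that no element of $H^\#$ centralises a subgroup $\SL_2(q)$ or $\PSL_2(q)$. This excludes involutions when $T={}^2G_2(q)$. It also excludes $\PSU_3(q)$, where $K$ has a subgroup of order $(q+1)/(3,q+1)>k$ that centralises $\SL_2(q)$.
\end{proof}

\begin{lemma}\label{whichtori}
Suppose that Hypothesis~\ref{hypsimple} holds and that $p$ does not divide $|H|$. Then $|H|>k^{89}$, and every $x\in H^\#$ is regular and lies in a torus from Table~\ref{tori}.
\end{lemma}

\begin{proof}
By \eqref{ppart} and Lemma~\ref{rank}, all elements of $H^\#$ are regular. Let $x\in H^\#$, $\bS:=C_\bG(\hat x)$ and $S:=\bS^F/Z$. Then $|S:S\cap H|\le k$. Let $\mathbf R$ be a non-trivial $F$-stable subtorus of $\bS$. Since $|Z|\le100k+1\le k^8$, the image of $\mathbf R^F$ in $S$ has order greater than $k^{90}$, by (L2). Therefore $|H|>k^{89}$, and this image contains an element of $H^\#$. So no root is trivial on $\mathbf R$. We apply this to the connected kernel of all the characters $a\circ F^i$, for a root $a$, and obtain:
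\begin{equation}\label{span}
\text{for every root $a$, the vectors $\sigma^i(a)$ span $V$.}
\end{equation}
For $\PSL_2(q)$, $\Sz(q)$ and ${}^2G_2(q)$ the table contains all maximal tori. We go through the other types.

\emph{Type $A_{d-1}$, $d\geq3$.}
Here $\sigma$ (in the linear case) or $-\sigma$ (in the unitary case) permutes $e_1,\dots,e_d$, and non-trivially by \eqref{span}. A root $e_i-e_j$ with $i,j$ in the same cycle shows that there is only one cycle, say $(1,2,\dots,d)$. If $b$ divides $d$ and $1<b<d$, then the images of $e_1-e_{1+b}$ have coordinate sum $0$ on each residue class modulo $b$, contrary to \eqref{span}. So $d$ is prime and $S$ is in the table.

\emph{Types $B_\ell$, $C_\ell$ and $D_\ell$, other than ${}^3D_4$.}
Here $\sigma$ is a signed permutation of $e_1,\dots,e_\ell$. The underlying permutation is non-trivial by \eqref{span}, and as before it is a single cycle. We identify $V$ with $\mathbb R[t]/(t^\ell-\varepsilon)$, where $\varepsilon=\pm1$ and $\sigma$ is multiplication by $t$. The elements $1\pm t^j$ with $0<j<\ell$ are roots, so they are units by \eqref{span}. The root $1-t$ forces $\varepsilon=-1$. If $\ell=jb$ with $b>1$ odd, then $1+t^j$ divides $t^\ell+1$. Hence $\ell$ is a power of $2$ and $|\bS^F|=q^\ell+1$. In type $D_\ell$ we have $\sigma\notin W$, so $T=\mathrm P\Omega^-_{2\ell}(q)$.

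\emph{The remaining types.}
By \eqref{span}, $V$ is a cyclic module for $\sigma$, so $\chi$ has no repeated roots. Also by \eqref{span}, no eigenvector of $\sigma$ is orthogonal to a root. By (L3), all roots of $\chi$ are simple roots of the order polynomial. The cyclotomic polynomials that divide the order polynomial exactly once have the following indices:
\begin{center}
\begin{tabular}{l|l||l|l}
$G_2$ & $3,6$ & $E_6$ & $5,8,9,12$\\
${}^3D_4$ & $12$ & ${}^2E_6$ & $8,10,12,18$\\
$F_4$ & $8,12$ & $E_7$ & $5,7,8,9,10,12,14,18$\\
${}^2F_4$ & $12,24$ & $E_8$ & $7,9,14,15,18,20,24,30$
\end{tabular}
\end{center}
The polynomial $\chi$ has degree $\ell$ and rational coefficients, except that for ${}^2F_4$ the coefficients lie in $\mathbb Q(\sqrt2)$. Over that field the $12$th cyclotomic polynomial is irreducible, and the $24$th has two irreducible quartic factors. Comparing degrees leaves exactly the tori in Table~\ref{tori}.
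\end{proof}

\begin{lemma}\label{torus}
Suppose that Hypothesis~\ref{hypsimple} holds and that $p$ does not divide $|H|$. Then the action has torus type.
\end{lemma}

\begin{proof}
For $x\in H^\#$ let $\bS_x:=C_\bG(\hat x)$ and $S_x:=\bS_x^F/Z$. By Lemma~\ref{whichtori} it suffices to show that $H$ lies in some $S_x$. Assume otherwise, and let $K\le H$ be minimal such that it lies in no $S_x$. All proper subgroups of $K$ are abelian, so $K$ is soluble. Let $K_0\unlhd K$ have prime index $s$. Then $K_0\neq1$, because $K$ is not cyclic, and $K_0\le S_x$ for $x\in K_0^\#$. By (L1), $K$ normalises $\bS_x$.

Let $y\in K\setminus K_0$. Then $y\notin S_x$, and the element $y^s\in H$ lies in both $S_x$ and $S_y$. As all elements of $H^\#$ are regular, $y^s=1$. Hence $s$ divides $|W|$, and $s\geq h$ by (L4). A prime divisor of $|W|$ is at least $h$ only if $\bG$ has type $A_{s-1}$. If $s$ is odd, then $|S_y|$ is $\Phi_s/(s,q-1)$ or $\Phi_{2s}/(s,q+1)$. Both numbers are coprime to $s$, which is impossible.

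So $T=\PSL_2(q)$ and $q$ is odd. Now $H$ is a non-cyclic $p'$-subgroup of order greater than $60$, and by Dickson's list it is dihedral. A non-central involution $t\in H$ has $|C_H(t)|\le4$, whereas $|C_T(t)|\geq q-1>4k$. This contradicts Lemma~\ref{basic}(i).
\end{proof}

Lemmas~\ref{alt}--\ref{torus} together give the following.

\begin{prop}\label{simple}
Suppose that Hypothesis~\ref{hyp} holds and that $G$ is non-abelian simple. Then $|G|\le k^{c_0k^2}$, or else $|H|>k$ and the action has Borel type or torus type.
\end{prop}

\subsection{Products of simple groups.}

Part (i) of the next lemma is a special case of \cite[Proposition~5.8]{BHMMW}. We include a short proof.

\begin{lemma}\label{products}
Suppose that Hypothesis~\ref{hyp} holds, that $E=T_1\times\dots\times T_s\unlhd G$ with all $T_i$ non-abelian simple, and that $E_\alpha\neq1$.
\begin{enumerate}[\quad (i)]
\item If $k\le4$, then $s=1$.
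\item If $|\Omega|>k^{(2c_0+1)k^2}$, then some $T=T_i$ is normal in $G$, $|T_\alpha|>k$, the action of $T$ on each orbit has Borel type or torus type, and $C_G(T)$ is semi-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $I\subseteq\{1,\dots,s\}$ minimal such that $X:=\prod_{i\in I}T_i$ meets $H$ non-trivially, and let $Y$ be the product of the other factors. By Lemma~\ref{basic}(i) we have $|Y:Y_\alpha|\le k$, and if $Y_\alpha\neq1$, then also $|X:X_\alpha|\le k$. Let $x=(x_i)_{i\in I}\in X_\alpha$ have prime order and put $k_i:=|C_{T_i}(x_i)|$. The minimality of $I$ shows that all $x_i$ are non-trivial and, with Lemma~\ref{basic}(i), that
\begin{equation}\label{prod}
\prod_{i\in J}k_i\le k\qquad\text{for all }J\subsetneq I.
\end{equation}

(ii) By Lemma~\ref{count}, $|\alpha^E|>|\Omega|/(2k)>k\cdot k^{2c_0k^2}$. If $Y_\alpha\neq1$, then $|\alpha^E|\le k^2$, which is false. Hence $|Y|\le k$ and $|X|>k^{2c_0k^2}$.

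Assume that $|I|\geq2$. Then \eqref{prod} gives $k_i\le k$ for all $i$ and $\prod_{i\in I}k_i\le k^2$. By Lemma~\ref{basic}(iv), $T_i$ acts with fixity at most $k_i$ on the cosets of $\gen{x_i}$, and $o(x_i)\le k_i$. So Proposition~\ref{simple}, with $k_i$ in place of $k$, yields $|T_i|\le k_i^{c_0k^2}$. Then $|X|\le k^{2c_0k^2}$, a contradiction.

Thus $T:=X$ is simple, and it is normal in $G$ because $|T|>|Y|$. Proposition~\ref{simple} applies to its action on each orbit. If $C_G(T)\cap H\neq1$, then $|\alpha^T|\le k$ and $|T|\le k!$, which is false.

(i) Perfect groups have no proper subgroups of index at most $4$. So $Y\le H$, and if $Y\neq1$, then $E\le H$, contrary to faithfulness. Hence $X=E$. Assume that $s\geq2$. Centralisers in non-abelian simple groups have order at least $3$, so \eqref{prod} gives $s=2$. It also shows that $D:=E_\alpha$ is a $\{2,3\}$-group, and $D$ embeds in both factors by the minimality of $I$.

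Suppose that $x\in D$ has order $3$. Then $k_1=k_2=3$, so $\gen{x_i}$ is a Sylow $3$-subgroup of $T_i$. By Burnside's transfer theorem, $x_i$ is inverted in $T_i$. Therefore all elements of order $3$ in $D$ are conjugate in $E$, and by Lemma~\ref{basic}(iv) the element $x$ fixes $18/|N_D(\gen x)|$ points of $\alpha^E$. This forces $N_D(\gen x)\cong\Sym_3$.

In any case we may therefore choose $x$ to be an involution. Then $k_1=k_2=4$, and it is well known that this implies $T_1\cong T_2\cong\Alt_5$ (see also \cite[Lemma~5.5]{BHMMW}). Since $|C_E(x)|=16$, the order of $D$ is divisible by $4$. The previous paragraph excludes $D\cong\Alt_4$, so $D$ is a four-group. But then $x$ fixes $3\cdot16/4=12$ points.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{second} and \ref{four}}

Let $c:=10^7$. In all three theorems, Hypothesis~\ref{hyp} holds and $|\Omega|>k$.

\begin{proof}[Proof of Theorem~\ref{main}]
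Section 3 shows that all cases occur. We may suppose that $|\bar\Omega|>k$. By Lemma~\ref{quotient}, $\bar G$ satisfies Hypothesis~\ref{hyp} on $\bar\Omega$, and the last statement of the theorem holds. By the same lemma and the maximality of $N$, no non-trivial normal subgroup of $\bar G$ is semi-regular.

Let $M$ be a minimal normal subgroup of $\bar G$. If $M$ is abelian, then (1) holds by Lemma~\ref{count}. If there is a second minimal normal subgroup, then $M$ centralises a non-trivial element of a point stabiliser. So the $M$-orbits have length at most $k$. There are at most $2k-1$ of them by Lemma~\ref{count}, and again (1) holds.

Otherwise $M$ is non-abelian and unique. If $|\bar\Omega|\le k^{(2c_0+1)k^2}$, then (2) holds. If not, then Lemma~\ref{products}(ii) shows that $M$ is simple, that its point stabilisers have order greater than $k$, and that it acts with Borel type or torus type. By Lemma~\ref{count} it has at most $k$ orbits. This is (3).
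\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Statement (1) follows from Lemmas~\ref{fitting} and \ref{quotient}, and (3) and (4) are Proposition~\ref{kernel}.

For (2), let $E:=E(G)$ and $Z:=Z(E)$. Since $|\Omega|>k(2k-1)$, Lemma~\ref{count} shows that $Z$ is semi-regular. It centralises $E_\alpha\neq1$, so $|Z|\le k$, and $Z$ has more than $k^{ck^2-1}>k^{(2c_0+1)k^2}$ orbits. By Lemma~\ref{quotient} we may apply Lemma~\ref{products}(ii) to $E/Z\unlhd G/Z$. We obtain a normal component $L$ of $G$ such that $|(LZ)_\alpha|>k$ and $C_G(L)$ is semi-regular. As $|LZ:L|\le k$, it follows that $L_\alpha\neq1$, and therefore $|C_G(L)|\le k$.

The semi-regular normal subgroup $N$ does not contain the component $L$, so it centralises $L$. By maximality $N=C_G(L)$, and this subgroup contains $F(G)$. Finally, $N$ has more than $k^{(2c_0+1)k^2}$ orbits, so the previous proof leads to Case (3) of Theorem~\ref{main}.
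\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Suppose that $|\bar\Omega|>4$. As above, $\bar G$ satisfies Hypothesis~\ref{hyp} with $k=4$, and no non-trivial normal subgroup of $\bar G$ is semi-regular. If $\bar G$ has an abelian minimal normal subgroup, then $|\bar\Omega|\le28$ by Lemma~\ref{count}. Otherwise the socle of $\bar G$ is simple, by Lemma~\ref{products}(i). It acts non-regularly on its orbits, and it is not a Frobenius group. So it acts on them with fixity $2$, $3$ or $4$.
\end{proof}

\end{document}
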